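# Sharp Amplitudes of Arbitrary-Order Rogue Waves of a Generalized (3+1)-dimensional Shallow Water Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the rogue waves of a generalized (3+1)-dimensional Hirota–Satsuma–Ito equation can become. For every order $N$, and over all parameters of the general Gram determinant family, the largest deviation from the background is exactly $N$ times that of the first-order wave. We also find the exact range of the slope, which solves the Boussinesq equation. Its minimum is an explicit product. Its maximum is the minimum of an explicit rational function of one variable, and grows like $N^{2/3}$ with a constant given by the Airy function. This answers at all orders the maximum-amplitude question for Boussinesq rogue waves, for which Yang and Yang reported values up to order six. Exactly $2^{N-1}$ waves reach the maximum at a given point, and one of them is spatially symmetric about its crest if and only if $N$ is odd.

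## 1. Introduction

Rogue waves rise from a uniform background, reach a large height and then return to that background. Since the work of Peregrine [1] they have been modelled by rational solutions of nonlinear wave equations. These solutions come in hierarchies whose number of free parameters grows with the order, so it is natural to ask how high a wave of a given order can be. For the nonlinear Schrödinger equation the familiar amplification factor is $2N+1$ [2]. Sharp bounds are also known for finite-gap solutions of that equation [3] and of the modified Korteweg–de Vries equation [4]. Those models have second-order spectral problems, and much less is known for water wave models of Boussinesq type.

We consider the generalized (3+1)-dimensional Hirota–Satsuma–Ito (HSI) equation

$$
\Gamma_1[3(u_xu_t)_x+u_{xxxt}]+\Gamma_2[3(u_xu_y)_x+u_{xxxy}]+\Gamma_3u_{yt}+\Gamma_4u_{xx}+\Gamma_5u_{xy}+\Gamma_6u_{xt}+\Gamma_7u_{yy}+\Gamma_8u_{zz}=0, \tag{1}
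$$

with real constants $\Gamma_j$. Singh, Sakkaravarthi, Tamizhmani and Murugesan [5] constructed its rogue waves of orders one, two and three for $\Gamma_1=\Gamma_2$ and $\Gamma_3=\dots=\Gamma_7$. They showed graphically that the free parameters change the amplitudes and patterns. Their reduction of (1) is equivalent to the potential form of the Boussinesq equation

$$
U_{t't'}+U_{x'x'}-(U^2)_{x'x'}-\tfrac13U_{x'x'x'x'}=0, \tag{2}
$$

so the closest earlier results concern (2).

(i) Nonsingular rational solutions were found as bound states of Kadomtsev–Petviashvili (KP) lumps [6, 7]. Clarkson and Dowie [8] studied them as rogue waves, and the solutions in [5] are rescalings of their two-parameter polynomials.

(ii) Yang and Yang [9] gave the general rogue waves of order $N$ as Gram determinants with $2N-2$ real parameters besides translations. These include the waves of [8].

(iii) Liu, Wei and Yang [10] proved that every real algebraically decaying solution has a polynomial tau function of degree $N(N+1)$.

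(iv) The question of the maximum amplitude at each order was posed in [9]. For $N=1,\dots,6$ that paper reports the values $4,\ 5.5,\ 6.784,\ 7.944,\ 9.017,\ 10.025$, the last four being approximate, and gives no general formula. It also reports two maximal waves at each order $N\ge2$, both asymmetric in space.

Our aim is to solve the amplitude problem exactly at every order, both for $u$ and for its slope $u_x$, which is proportional to $U$. Throughout, a *rogue wave of order $N$* means a member of the general family of [9].

Section 2 describes this family for Eq. (1). Section 3 converts the amplitude problem into a problem on nonnegative polynomials and solves it. Section 4 presents the extreme waves of orders one, two, three and $N$, together with their growth law. Sections 5 and 6 contain the discussion and conclusion.

## 2. Bilinear Form and Rogue Waves of Arbitrary Order

As in [5], let $u$ depend only on $\delta=x+\delta_1y+\delta_2t$ and $z$. Then (1) becomes

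$$
A(u_{\delta\delta\delta\delta}+6u_\delta u_{\delta\delta})+Bu_{\delta\delta}+\Gamma_8u_{zz}=0,
$$

where $A=\Gamma_1\delta_2+\Gamma_2\delta_1$ and $B=\Gamma_4+\Gamma_5\delta_1+\Gamma_6\delta_2+\Gamma_7\delta_1^2+\Gamma_3\delta_1\delta_2$. We assume only that $AB<0$ and $B\Gamma_8>0$. These are the conditions for the first-order wave to be regular and localized in $(\delta,z)$. Put

$$
\omega=\sqrt{-\frac{B}{12A}},\qquad X=\omega\delta,\qquad Z=\omega\sqrt{\frac{B}{\Gamma_8}}\,z .
$$

Then $u=u_0+2\omega\,\partial_X\ln F$ solves (1) whenever

$$
(D_X^4-12D_X^2-12D_Z^2)F\cdot F=0, \tag{3}
$$

where $D$ is the Hirota derivative. We shall bound $m=\partial_X\ln F$ and $a=\partial_X^2\ln F$. In terms of these,

$$
u-u_0=2\omega m,\qquad u_x=2\omega^2a,\qquad U=a/2, \tag{4}
$$

and $U$ solves (2) with $x'=2X$ and $t'=2Z$.

Let $W$ be the $2N$-dimensional space of functions $e^s\pi(s)$, where $\pi$ is a complex polynomial of degree at most $2N-1$. The degree of such a function means the degree of $\pi$. We use the inner product and operators

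$$
\varphi^*\chi=\int_{-\infty}^0\overline{\varphi}\,\chi\,ds,\qquad L=\frac{d}{ds},\qquad T=L^3-3L+2=(L-1)^2(L+2).
$$

The operator $T$ annihilates elements of degree $0$ or $1$ and lowers every other degree by exactly two. Call a subspace *admissible* if it has the form

$$
V=\operatorname{span}\{\varphi,T\varphi,\dots,T^{N-1}\varphi\},\qquad \deg\varphi=2N-1 .
$$

All nonzero elements of $V$ have odd degree, and any element of degree $2N-1$ generates $V$. For a basis $\varphi_1,\dots,\varphi_N$ of $V$, define

$$
F_V(X,Z)=e^{-2NX}\det\big[(E\varphi_i)^*(E\varphi_j)\big],\qquad E=E(X,Z)=\exp\big(XL+\tfrac i2ZL^2\big). \tag{5}
$$

This is a strictly positive polynomial. A change of basis multiplies it by a constant.

To verify (3), recall the Grammian solution of the KP equation [11]. Suppose that $\partial_{t_2}\varphi_j=\varphi_j''$ and $\partial_{t_2}\chi_i=-\chi_i''$, and that $\partial_{t_3}$ acts on both as the third derivative. Then $\tau=\det\int_{-\infty}^X\chi_i\varphi_j\,ds$ satisfies

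$$
(D_X^4-4D_XD_{t_3}+3D_{t_2}^2)\tau\cdot\tau=0 .
$$

Take $t_2=iZ/2$ and $\chi_i=\overline{\varphi_i}$. We have $e^{t_3L^3}=e^{-2t_3}e^{3t_3L}e^{t_3T}$, and $e^{t_3T}$ acts on $V$ with determinant one. Hence $D_{t_3}$ may be replaced by $3D_X$, which gives (3).

The free parameters appear as follows. Near $k=1$ put $\zeta=(k-1)\sqrt{(k+2)/3}$, so that $k^3-3k+2=3\zeta^2$. Every element of degree $2N-1$ is the coefficient of $\zeta^{2N-1}$ in $h(\zeta)e^{ks}$ for some series $h$ with $h(0)\neq0$. Write $h$ as an even series times the exponential of an odd series. The even factor acts as an invertible polynomial in $T$ and does not change $V$. Thus the admissible spaces are exactly those with a basis

$$
\varphi_j=[\zeta^{2j-1}]\exp\Big(ks+\sum_{l=1}^Nc_l\zeta^{2l-1}\Big),\qquad j=1,\dots,N,\qquad c\in\mathbb C^N. \tag{6}
$$

This is the family of [9, Theorem 1]. That paper reverses the signs of $X$ and $Z$ and uses an odd function of $\zeta$ as local parameter. Neither choice changes the family (for the signs, see Step 1 below).

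In the Appendix we check that the leading term of $F_V$ is a multiple of $(X^2+Z^2)^{N(N+1)/2}$, so that $u\to u_0$ as $X^2+Z^2\to\infty$. We also check there that different spaces $V$ give different functions $a$.

Finally, $E$ commutes with $T$ and preserves degrees. The family is therefore translation invariant, and it suffices to find the ranges of $m$ and $a$ at the origin.

## 3. Methodology to Determine the Extreme Amplitudes

We use a rank-one relation, as is common for KP tau functions [12], to attach a nonnegative polynomial to each wave. The amplitude $a$ turns out to be linear in this polynomial, and so are the constraints. In this section $m$ and $a$ denote values at $X=Z=0$.

### Step 1: The amplitudes in terms of a projection

Let $\ell_n$ be the Laguerre polynomials. The functions $e_n=\sqrt2\,e^s\ell_n(-2s)$, $0\le n\le2N-1$, form an orthonormal basis of $W$, and $Le_n=e_n+2\sum_{j<n}e_j$. The vector $v=\sqrt2\sum_ne_n$ therefore satisfies

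$$
v^*\varphi=\varphi(0),\qquad \|v\|^2=4N,\qquad L+L^*=vv^*. \tag{7}
$$

Let $f$ be the orthogonal projection of $v$ onto $V$, and put $g=v-f$. Choose an orthonormal basis in (5), so that $f=\sum_j\overline{\varphi_j(0)}\varphi_j$. The matrix $\mathcal G(X)=\big[\int_{-\infty}^X\overline{\varphi_i}\varphi_j\,ds\big]$ equals the identity at $X=0$, and there

$$
\operatorname{tr}\mathcal G'=\|f\|^2,\qquad \operatorname{tr}(\mathcal G'^{\,2})=\|f\|^4,\qquad \operatorname{tr}\mathcal G''=2\operatorname{Re}v^*Lf .
$$

By (7), $2\operatorname{Re}f^*Lf=|v^*f|^2=\|f\|^4$. Differentiating $\ln F_V$ thus gives

$$
m=\|f\|^2-2N,\qquad a=2\operatorname{Re}\,g^*Lf. \tag{8}
$$

We also need the two reflections. Let $J$ be the unitary involution $Je_n=e_{2N-1-n}$. Then $Jv=v$ and $JLJ=L^*$, so $V'=J(V^\perp)$ is $T$-invariant and has dimension $N$. Since $e_0\notin V$, some vector of $V^\perp$ has a nonzero $e_0$ component. Hence $V'$ contains an element of degree $2N-1$ and is admissible.

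Now apply Jacobi's identity for complementary minors to $E^*E$, using orthonormal bases. We have $\det(E^*E)=e^{4NX}$ and $J(E^*)^{-1}J=E(-X,Z)$. This gives the first of the relations

$$
F_{V'}(X,Z)=F_V(-X,Z),\qquad F_{\overline V}(X,Z)=F_V(X,-Z), \tag{9}
$$

and complex conjugation gives the second.

Because $0\le\|f\|^2\le4N$, Eq. (8) shows that

$$
-2N\le m\le2N. \tag{10}
$$

The value $2N$ occurs precisely when $v\in V$. As $v$ has degree $2N-1$, exactly one admissible space contains it. By (9), exactly one space gives $m=-2N$.

### Step 2: From waves to nonnegative polynomials

For the moment let $f\in W$ be arbitrary, again with $g=v-f$. Define

$$
b(k)=\det(k-L+fv^*),\qquad \psi(k)=\frac{b(k)}{(k-1)^{2N}}=1+v^*(k-L)^{-1}f .
$$

The last term is the Laplace transform $\int_0^\infty e^{-ks}f(s)\,ds$, so

$$
f(s)=\operatorname*{Res}_{k=1}\frac{b(k)\,e^{ks}}{(k-1)^{2N}}. \tag{11}
$$

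Thus $f\mapsto b$ is a bijection from $W$ onto the monic polynomials of degree $2N$. Moreover, $\deg f=2N-1$ exactly when $b(1)\ne0$.

Multiply $\psi(k)$ by $\overline{\psi(-\bar k)}=1-f^*(k+L^*)^{-1}v$, and insert $vv^*=(k+L^*)-(k-L)$ in the cross term. This is the computation behind Kalman's identity in control theory [13]. It gives

$$
\overline{\psi(-\bar k)}\,\psi(k)=1+g^*(k-L)^{-1}f-f^*(k+L^*)^{-1}g. \tag{12}
$$

Set $k=i\kappa$ and $\lambda=\kappa^3+3\kappa$, so that $k^3-3k=-i\lambda$. The left side of (12) becomes

$$
R(\kappa)=\frac{Q(\kappa)}{(1+\kappa^2)^{2N}},\qquad Q(\kappa)=|b(i\kappa)|^2\quad(\kappa\in\mathbb R).
$$

If (12) is multiplied by $(k^3-3k+2)^j$, its residue at $k=1$ is $g^*T^jf$. Since $R$ is real, $g$ is orthogonal to all the vectors $T^jf$ if and only if

$$
\operatorname*{Res}_{\kappa=\pm i}\lambda^jR\,d\kappa=0,\qquad j=0,1,2,\dots. \tag{13}
$$

Call $Q$ *feasible* if it is monic of degree $4N$, is nonnegative on $\mathbb R$, and satisfies (13). Every rogue wave gives a feasible $Q$, because $T^jf\in V$ and $g\perp V$. Expanding (12) at infinity and using (8), we get

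$$
R(\kappa)=1-\frac{a}{\kappa^2}+O(\kappa^{-3}). \tag{14}
$$

Conversely, let $Q$ be feasible with $Q(\pm i)\neq0$, and let $b$ be any monic polynomial with $|b(i\kappa)|^2=Q(\kappa)$. Then $b(1)\ne0$, so the function (11) generates an admissible space $V$. This is the only admissible space containing $f$. By (13), $g\perp V$, so $f$ is indeed the projection of $v$ onto $V$. Hence the waves belonging to such a $Q$ correspond one-to-one to its factorizations $Q=|b(i\kappa)|^2$.

Under $V\to V'$ the projection becomes $Jg$, and $b(k)$ becomes

$$
\det(k-L^*+gv^*)=\det(k+L-fv^*)=b(-k). \tag{15}
$$

Under $V\to\overline V$ the coefficients of $b$ are conjugated.

### Step 3: Solution of the linear constraints

Define monic polynomials $H_n$, of degree $n$ and parity $(-1)^n$, by

$$
H_0=1,\qquad (3n+2)H_{n+1}=(4n+2)\kappa H_n-(1+\kappa^2)H_n'. \tag{16}
$$

The functions $K_n=H_n/(1+\kappa^2)^{2n+1}$ satisfy

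$$
K_0=3\frac{d\kappa}{d\lambda},\qquad \frac{dK_n}{d\lambda}=-\big(n+\tfrac23\big)K_{n+1}. \tag{17}
$$

They vanish at $\pm\infty$, and $\lambda$ increases with $\kappa$. By Rolle's theorem and induction, $H_N$ has simple real zeros $h_1<\dots<h_N$, which are strictly interlaced by the zeros of $H_{N-1}$.

The real polynomials $Q$ of degree at most $4N$ that satisfy (13) form a space of dimension $2N+1$. Indeed, $R$ is determined by one real constant and the $2N$ complex coefficients of its principal part at $i$. Since $\lambda-2i=(\kappa-i)^2(\kappa+2i)$, Eq. (13) imposes exactly $N$ independent complex conditions on these coefficients.

A basis of this space is

$$
\lambda^jH_N\quad(0\le j\le N),\qquad \lambda^j(1+\kappa^2)^2H_{N-1}\quad(0\le j\le N-1).
$$

For these polynomials $3R\,d\kappa$ equals $\lambda^jK_N\,d\lambda$ or $\lambda^jK_{N-1}\,d\lambda$. By (17) and integration by parts, any form $\lambda^lK_n\,d\lambda$ differs from a polynomial form in $\kappa$ by an exact form. Hence (13) holds. To see independence, evaluate a vanishing combination at $h_1,\dots,h_N$. This removes the second group, and then the first group vanishes too.

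Next, as $\kappa\to+\infty$ we have the convergent expansion $\kappa=\lambda^{1/3}(1-\epsilon+O(\epsilon^3))$ in $\epsilon=\lambda^{-2/3}$. Equation (17) gives

$$
K_n=\lambda^{-n-2/3}\big(1+\Lambda_n\epsilon+O(\epsilon^3)\big),\qquad \Lambda_n=\prod_{j=1}^n\frac{3j+1}{3j-1}. \tag{18}
$$

Introduce

$$
G_N=\frac{\lambda H_N-(1+\kappa^2)^2H_{N-1}}{\Lambda_N-\Lambda_{N-1}}. \tag{19}
$$

From (18) and $\epsilon=\kappa^{-2}+O(\kappa^{-4})$ we obtain

$$
\frac{G_N}{\lambda H_N}=\frac1{\kappa^2}+O(\kappa^{-4}),\qquad
\frac{\lambda^NH_N}{(1+\kappa^2)^{2N}}=\frac{\lambda^NK_N}{K_0}=1+\frac{\Lambda_N-1}{\kappa^2}+O(\kappa^{-4}). \tag{20}
$$

In particular, $G_N$ is monic of degree $N+1$. The feasible polynomials are therefore exactly the nonnegative polynomials of the form

$$
Q=p(\lambda)H_N-q(\lambda)G_N, \tag{21}
$$

where $p$ is real and monic of degree $N$, and $q=q_0\lambda^{N-1}+\cdots$ is real of degree at most $N-1$. Comparing (14) with (20) gives

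$$
a=1-\Lambda_N+q_0. \tag{22}
$$

It remains to find the range of the single coefficient $q_0$.

### Step 4: The deepest trough

We use the following consequence of Lagrange interpolation. Let $P$ have degree at most $n$, and suppose that $(-1)^{n-j}P(\lambda_j)\ge0$ at points $\lambda_0<\dots<\lambda_n$. Its coefficient of $\lambda^n$ is

$$
\sum_j\frac{P(\lambda_j)}{\prod_{l\ne j}(\lambda_j-\lambda_l)} .
$$

This coefficient is therefore nonnegative, and it vanishes only if $P\equiv0$.

By (19) and interlacing, $-G_N(h_j)$ has sign $(-1)^{N-j}$. The inequalities $Q(h_j)\ge0$ thus give $(-1)^{N-j}q(\lambda(h_j))\ge0$ for $j=1,\dots,N$. Hence $q_0\ge0$, with equality only for $q\equiv0$.

In that case $Q=p(\lambda)H_N$, and nonnegativity forces $p$ to vanish at every $\lambda(h_j)$. The only candidate with $q_0=0$ is therefore

$$
Q^-=\prod_{j=1}^N(\kappa-h_j)^2(\kappa^2+h_j\kappa+h_j^2+3). \tag{23}
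$$

It is nonnegative and has the form (21), so it is feasible. It does not vanish at $\pm i$.

### Step 5: The highest crest

Since $G_N(h_N)<0$, the largest real zero $\rho_N$ of $G_N$ satisfies $\rho_N>h_N\ge0$. On $(\rho_N,\infty)$ the function $\lambda H_N/G_N$ is positive and tends to $+\infty$ at both ends. Let

$$
S_N=\min_{\kappa>\rho_N}\frac{(\kappa^3+3\kappa)H_N(\kappa)}{G_N(\kappa)}, \tag{24}
$$

and let $\kappa_*$ be a point where the minimum is attained.

The polynomial $Y=\lambda H_N-S_NG_N$ is monic of degree $N+3$ and has definite parity. It has zeros of multiplicity at least two at $\pm\kappa_*$. Its values $-S_NG_N(h_j)$ alternate in sign, so it also has a zero $\xi_j$ in each interval $(h_j,h_{j+1})$. These account for all $N+3$ zeros, and so

$$
Y=(\kappa^2-\kappa_*^2)^2\prod_{j=1}^{N-1}(\kappa-\xi_j).
$$

In particular $\kappa_*$ is unique.

Put $\xi_0=-\kappa_*$ and $\xi_N=\kappa_*$, and rewrite (21) as

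$$
Q=P(\lambda)H_N+\frac{q(\lambda)}{S_N}\,Y,\qquad P=p-\frac{\lambda q}{S_N}.
$$

For $j=0,\dots,N$ we have $Y(\xi_j)=0$, while $H_N(\xi_j)$ has sign $(-1)^{N-j}$. Therefore $(-1)^{N-j}P(\lambda(\xi_j))\ge0$. The coefficient of $\lambda^N$ in $P$ is $1-q_0/S_N$, so $q_0\le S_N$, with equality only for $P\equiv0$.

In that case $Q=qY/S_N$, and nonnegativity forces $q$ to vanish at $\lambda(\xi_1),\dots,\lambda(\xi_{N-1})$. The only candidate with $q_0=S_N$ is thus

$$
Q^+=(\kappa^2-\kappa_*^2)^2\prod_{j=1}^{N-1}(\kappa-\xi_j)^2(\kappa^2+\xi_j\kappa+\xi_j^2+3). \tag{25}
$$

It is nonnegative and has the form (21), and it does not vanish at $\pm i$. By Step 2, both $Q^-$ and $Q^+$ belong to actual rogue waves. We have thus proved the sharp bounds

$$
1-\Lambda_N\le a\le M_N,\qquad M_N=1-\Lambda_N+S_N. \tag{26}
$$

## 4. Extreme Rogue Wave Solutions

Each extreme wave is obtained by inserting its polynomial $b$ in (11) and using the basis $f,Tf,\dots,T^{N-1}f$ in (5). The wave with $m=2N$ has $f=v$, that is, $b=(k+1)^{2N}$. Factorizing (23) and (25) gives all waves with minimal and maximal $a$:

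$$
b^-=\prod_{j=1}^{N}(k-ih_j)\Big(k+\tfrac i2h_j-\eta_j\sqrt{3+\tfrac34h_j^2}\Big), \tag{27}
$$

$$
b^+=(k^2+\kappa_*^2)\prod_{j=1}^{N-1}(k-i\xi_j)\Big(k+\tfrac i2\xi_j-\eta_j\sqrt{3+\tfrac34\xi_j^2}\Big). \tag{28}
$$

The signs $\eta_j=\pm1$ are arbitrary. The decimals below are rounded values of the displayed formulas and play no part in the proofs.

### 4.1. Rogue wave of order one

Here $H_1=\kappa$, $G_1=\kappa^2-1$ and $\Lambda_1=2$. Writing $\mu=\kappa^2$, we get

$$
M_1=\min_{\mu>1}\Big(\mu+3+\frac4{\mu-1}\Big)=8 .
$$

Thus $|m|\le2$ and $-1\le a\le8$, as one can check directly from $F=X^2+Z^2+\frac14$.

### 4.2. Rogue wave of order two

Now $H_2=\kappa^2-\frac15$, $G_2=\kappa^3-2\kappa$ and $\Lambda_2=\frac{14}5$, so

$$
M_2=\min_{\mu>2}\Big(\mu+3+\frac9{\mu-2}\Big)=11 .
$$

Hence $-\frac9{10}\le U\le\frac{11}2$. The two highest waves have $b^+=k(k^2+5)(k\mp\sqrt3)$ and are mirror images of each other, in agreement with [9].

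### 4.3. Rogue wave of order three

We have $H_3=\kappa^3-\frac12\kappa$, $G_3=\kappa^4-3\kappa^2+\frac27$ and $\Lambda_3=\frac72$. The minimum of $U$ is $-\frac54$, and

$$
M_3=\min_{\mu>\rho_3^2}\Big(\mu+3+\frac{103\mu-11}{7\mu^2-21\mu+2}\Big)\approx13.569 .
$$

This gives the value $\max U\approx6.784$ reported in [9]. However, (28) yields four maximal waves. The two with $\eta_1=\eta_2$ are even in $Z$ and are mirror images in $X$, like the pair found in [9]. The other two have

$$
b^+=(k^2+\kappa_*^2)(k^2+\xi_2^2)\Big[k^2-\Big(\sqrt{3+\tfrac34\xi_2^2}\pm\tfrac i2\xi_2\Big)^2\Big].
$$

These polynomials are even. By (9) and (15), the corresponding waves are even in $X$.

### 4.4. General rogue wave of order $N$

There are $2^N$ distinct polynomials (27) and $2^{N-1}$ distinct polynomials (28). By Step 2 and the Appendix they give distinct waves.

Since $\xi_{N-j}=-\xi_j$, the polynomial $b^+$ is even exactly when $\eta_{N-j}=-\eta_j$ for all $j$. It is real exactly when $\eta_{N-j}=\eta_j$ for all $j$. These are the conditions for the wave to be even in $X$ and in $Z$, respectively. When $N$ is even, the first condition fails at $j=N/2$. Combining this with (4), (10) and (26) gives our main result.

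**Theorem 1.** *Let $AB<0$, $B\Gamma_8>0$ and $N\ge1$. Every rogue wave of order $N$ of Eq. (1) satisfies, at all points,*

$$
|u-u_0|\le2N\sqrt{-\frac{B}{3A}},\qquad
1-\prod_{j=1}^N\frac{3j+1}{3j-1}\ \le\ -\frac{6A}{B}\,u_x\ \le\ M_N,
$$

*where $M_N$ is given by (16), (19), (24) and (26). Every rogue wave of order $N$ of Eq. (2) satisfies $\frac12(1-\Lambda_N)\le U\le\frac12M_N$. All these bounds are attained. At a prescribed point:*

1. *each of the two extreme values of $u$ is attained by exactly one wave;*
2. *the minimum of $u_x$, or of $U$, is attained by exactly $2^N$ waves;*
3. *the maximum of $u_x$, or of $U$, is attained by exactly $2^{N-1}$ waves. The number of these for which $U$ is symmetric in $x'$ about that point is $2^{(N-1)/2}$ for odd $N$ and zero for even $N$. The number symmetric in $t'$ about that point is $2^{\lfloor N/2\rfloor}$.*

For example, at order four $G_4=\kappa^5-4\kappa^3+\kappa$, and

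$$
M_4=\min_{\mu>2+\sqrt3}\Big(\mu+3+\frac{21\mu-6}{\mu^2-4\mu+1}\Big)\approx15.887 .
$$

Half of this is the value $7.944$ reported in [9].

### 4.5. Growth with the order

Write $M_N=1+\theta_N\Lambda_N$. By (24) and (26),

$$
\frac1{1+\theta_N}=\max_{\kappa>\rho_N}\sigma,\qquad
\sigma=\frac{\Lambda_NG_N}{\lambda H_N}=\frac{3N+1}2(1-\vartheta),\qquad
\vartheta=\frac{K_{N-1}}{\lambda K_N}.
$$

We derive a Riccati equation for $\sigma$. The parametrization $\kappa=2\sinh\phi$, $\lambda=2\sinh3\phi$ shows that $(\lambda^2+4)\kappa_{\lambda\lambda}+\lambda\kappa_\lambda-\kappa/9=0$. Differentiating $N$ times, we find that $K=K_{N-1}$ obeys

$$
(\lambda^2+4)K_{\lambda\lambda}+(2N+1)\lambda K_\lambda+\big(N^2-\tfrac19\big)K=0 .
$$

By (17), $\vartheta=-(N-\frac13)K/(\lambda K_\lambda)$. Hence

$$
-\lambda\vartheta_\lambda=\vartheta+N-\tfrac13+\frac{\lambda^2}{\lambda^2+4}\Big[\big(N+\tfrac13\big)\vartheta^2-(2N+1)\vartheta\Big].
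$$

With $\nu=N+\frac12$, this is equivalent to

$$
-\tfrac32\lambda\sigma_\lambda=\sigma(1-\sigma)-\frac{36\nu^2-(1+4\sigma)^2}{4(\lambda^2+4)} .
$$

Now put $r=(3\nu/\lambda)^{2/3}$ and $\sigma=r\beta_N(r)$. Taking the initial value from (20), we obtain the regular problem

$$
\beta_N'=-\beta_N^2-r+r\,\frac{16r^3+(1+4r\beta_N)^2}{36\nu^2+16r^3},\qquad
\beta_N(0)=\frac{\Lambda_N}{(3\nu)^{2/3}}. \tag{29}
$$

The range $\kappa>\rho_N$ corresponds to $0<r<r_N$, where $r_N$ is the first positive zero of $\beta_N$.

The initial values decrease with $N$, because

$$
\ln\frac{\beta_N(0)}{\beta_{N-1}(0)}=2\operatorname{artanh}\frac1{3N}-\frac43\operatorname{artanh}\frac1{2N}
$$

is negative. This expression is also $O(N^{-3})$, so the initial values converge with error $O(N^{-2})$. In terms of Euler's gamma function,

$$
\Lambda_N=\frac{\Gamma(2/3)\,\Gamma(N+4/3)}{\Gamma(4/3)\,\Gamma(N+2/3)} .
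$$

The limit of $\beta_N(0)$ is therefore $3^{1/3}\Gamma(2/3)/\Gamma(1/3)=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)$. With this initial value, the limiting equation $\beta'=-\beta^2-r$ has the solution

$$
\beta_\infty(r)=-\frac{\mathrm{Ai}'(-r)}{\mathrm{Ai}(-r)} .
$$

It is smooth on $[0,2]$, positive before its zero $r_\infty\approx1.019$, and negative on $(r_\infty,2]$.

For $r\ge0$ the right side of (29) is nonincreasing in $\nu$. The comparison principle gives $\beta_N>\beta_{N+1}>\beta_\infty$ on their common interval of existence, and hence $r_N>r_{N+1}>r_\infty$. It follows that $\max_{[0,r_N]}r\beta_N$ is strictly decreasing in $N$.

Moreover, smooth dependence on the initial value and on $\nu^{-2}$ gives $\beta_N=\beta_\infty+O(N^{-2})$ uniformly on $[0,2]$ for large $N$. In particular $r_N<2$ for large $N$, and the maxima converge at the same rate. This proves the following law.

**Theorem 2.** *We have $M_N=1+\theta_N\Lambda_N$, where*

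$$
\tfrac72=\theta_1<\theta_2<\theta_3<\dots<\theta_\infty=\min_{0<r<r_\infty}\frac{\mathrm{Ai}(-r)}{-r\,\mathrm{Ai}'(-r)}-1
$$

*and $\theta_N=\theta_\infty+O(N^{-2})$. Consequently the extreme values of $U$ at order $N$ are*

$$
\max U=\frac12+\frac{\theta_\infty\Gamma(2/3)}{2\,\Gamma(4/3)}\big(N+\tfrac12\big)^{2/3}+O(N^{-4/3}),
$$

$$
\min U=\frac12-\frac{\Gamma(2/3)}{2\,\Gamma(4/3)}\big(N+\tfrac12\big)^{2/3}+O(N^{-4/3}).
$$

Standard values of the Airy function give $\theta_\infty\approx3.611$. The two coefficients of $(N+\frac12)^{2/3}$ are then about $2.738$ and $0.758$.

## 5. Discussion

We collect the main points and relate them to earlier work.

- The amplitude control observed in [5] has exact limits. For fixed $\Gamma_j$, $\delta_1$ and $\delta_2$, no choice of the internal parameters raises $|u-u_0|$ above $N$ times its first-order maximum. Since $\mathbb C^N$ is connected, every value between the bounds of Theorem 1 occurs.

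- The field $u$ grows linearly with the order, whereas its slope grows only like $N^{2/3}$. Boussinesq rogue waves therefore gain height more slowly than those of the nonlinear Schrödinger equation.

- Theorem 2 is accurate at every order, since $\theta_N$ always lies between $3.5$ and $3.62$. The reported maxima $9.017$ and $10.025$ at orders five and six [9] correspond to $\theta_5\approx3.603$ and $\theta_6\approx3.606$, which fit this law.

- The description of the maximal waves in [9] needs correction from order three on. There are $2^{N-1}$ of them with crest at the origin, and spatially symmetric ones exist at every odd order. For $N\ge2$ none is symmetric about its crest in both variables. This is consistent with the lower heights of the doubly symmetric waves listed in [9].

- Our theorems concern the general Gram family. We have not addressed whether it contains every decaying solution of (2), as is expected in [10]. Nor have we considered solutions of (1) that depend on more than the two variables $\delta$ and $z$.

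## 6. Conclusion

We have determined the exact ranges of the field and of its slope for rogue waves of every order of the generalized (3+1)-dimensional HSI equation. The value of the field at a point is governed by an orthogonal projection, which gives the linear law. The slope is an affine function of a nonnegative polynomial, and two interpolation arguments give its extremes. Factorizing the extreme polynomials produces every extreme wave explicitly. For the Boussinesq equation this settles the maximum-amplitude question of [9] at all orders and yields an $N^{2/3}$ growth law with an explicit constant.

## Appendix. Leading terms and distinctness of the solutions

The leading-term computation is of a standard kind (compare [9, 14]). Use the basis (6) and write $(E\varphi_j)(0)=e^{X+iZ/2}\pi_j(X,Z)$. Give weight $1$ to $X$ and $Z$, and weight $2l-1$ to $c_l$ and $\bar c_l$. The part of $\pi_j$ of highest weight is $\mathcal S_{2j-1}$, where

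$$
\sum_n\mathcal S_n\zeta^n=\exp\Big(w\zeta+\sum_lc_l\zeta^{2l-1}\Big),\qquad w=X+iZ .
$$

Taylor expansion under the integral gives

$$
e^{-2X}(E\varphi_i)^*(E\varphi_j)=\sum_{l,l'}\overline{\partial_X^l\pi_i}\;\gamma_{ll'}\;\partial_X^{l'}\pi_j,\qquad
\gamma_{ll'}=\int_{-\infty}^0\frac{e^{2s}s^{l+l'}}{l!\,l'!}\,ds,
$$

and the matrix $\gamma$ is positive definite. Each derivative lowers the weight by one. By the Cauchy–Binet formula, the part of $F_V$ of highest weight is $C|\Theta_N|^2$, where $C>0$ does not depend on $c$. Here $\Theta_N$ is the monic multiple of the Wronskian of $\mathcal S_1,\mathcal S_3,\dots,\mathcal S_{2N-1}$, and it has degree $d=N(N+1)/2$ in $w$. So the leading term of $F_V$ is $C(X^2+Z^2)^d$.

The $\Theta_N$ are the Adler–Moser polynomials [15]. With $\Theta_0=1$, they satisfy

$$
\Theta_{N+1}'\Theta_{N-1}-\Theta_{N+1}\Theta_{N-1}'=(2N+1)\Theta_N^2 .
$$

Fix $j$, and let $\alpha_N$ be the coefficient of $c_jw^{d-2j+1}$ in $\Theta_N$. Linearizing this identity at $c=0$ gives

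$$
(N+1-j)(\alpha_{N+1}-\alpha_N)=(N+j)(\alpha_N-\alpha_{N-1}).
$$

We have $\alpha_{j-1}=0$. Also $\alpha_j\ne0$, because at $c=0$ the derivative $\partial\Theta_j/\partial c_j$ is a nonzero multiple of the Wronskian of $w,w^3,\dots,w^{2j-3},1$. All later differences have the sign of $\alpha_j$, so $\alpha_N\neq0$ for $N\ge j$.

Suppose that $c$ and $\tilde c$ give the same function $a$. For each $Z$, the ratio of the two polynomials $F$ is then the exponential of a linear function of $X$. Both have leading coefficient $C$ in $X$, so they are equal. If $j$ were the first index with $c_j\ne\tilde c_j$, the part of their difference of degree $2d-2j+1$ in $(X,Z)$ would be

$$
2C\alpha_N\operatorname{Re}\big[(c_j-\tilde c_j)\,w^{d-2j+1}\,\bar w^{\,d}\big],
$$

which is not identically zero. Hence $c=\tilde c$.
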